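\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.9in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\inv}{\mathbf{m}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\diag}{\operatorname{diag}}

\title{Entropy decay for interacting random walks beyond diagonal dominance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

We study the modified logarithmic Sobolev inequality (MLSI) for random walks on $\N^d$ whose birth and death rates derive from two potentials. Conforti proved it under a diagonal dominance condition on two curvature matrices. We give three criteria that dispense with dominance. In the first, the birth matrix may contain an arbitrary positive semidefinite part. In the second, neither matrix is dominant, and a sharp dimension-free inequality follows from a real stability assumption. The third assumes only that both matrices are bounded below as quadratic forms. It gives the logarithmic Sobolev inequality on boxes, with a loss that is logarithmic in the ratio of the rates and cannot be avoided.

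\tableofcontents

\section{Introduction}

By the theorem of Bakry and \'Emery \cite{BE}, a density $e^{-V}$ on $\R^d$ satisfies the logarithmic Sobolev inequality as soon as $\mathrm{Hess}\,V$ is uniformly positive as a quadratic form. The sizes and signs of its entries are irrelevant. This article is about criteria of the same kind on $\N^d$.

\paragraph{Interacting random walks}
Given $V^\pm:\N^d\to\R$, put $w=e^{-V^+}$ and $\rho=e^{-V^-}$, with $\rho=0$ outside $\N^d$. Writing $\nabla_i^\pm f(\eta)=f(\eta\pm e_i)-f(\eta)$, we consider the generator
\[
\cL f=\sum_{i=1}^d \big(c_i^+\nabla_i^+f+c_i^-\nabla_i^-f\big),\qquad
c_i^+(\eta)=\frac{w(\eta+e_i)}{w(\eta)},\quad c_i^-(\eta)=\frac{\rho(\eta-e_i)}{\rho(\eta)} .
\]
It is reversible for $\inv=w\rho/Z$. Let $\cE$ be its Dirichlet form and $\Ent_\inv f=\inv(f\log f)-\inv(f)\log\inv(f)$. MLSI with constant $\kappa$ means that
\[
\kappa\,\Ent_\inv f\le \cE(f,\log f)\qquad\text{for all positive } f\in L^1(\inv).
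\]
The role of the Hessian is played by the symmetric matrices
\[
M_{ij}(\eta)=c_i^+(\eta)c_j^+(\eta)-\frac{w(\eta+e_i+e_j)}{w(\eta)},\qquad
N_{ij}(\eta)=c_i^-(\eta)c_j^-(\eta)-\frac{\rho(\eta-e_i-e_j)}{\rho(\eta)} .
\]
Note that $M_{ij}=-c_i^+\nabla_i^+c_j^+$ and $N_{ij}(\eta+e_i)=c_i^-(\eta+e_i)\nabla_i^+c_j^-(\eta)$. With $t_\pm=\max\{\pm t,0\}$, set
\begin{align*}
\kappa^+(\eta,i)&=\frac{1}{c_i^+}\Big(M_{ii}-\sum_{j\ne i}(M_{ij})_-\Big)-\sum_{j\neq i}(\nabla_i^+c_j^-)_+,\\
\kappa^-(\eta,i)&=\nabla_i^+c_i^--\sum_{j\ne i}(\nabla_i^+c_j^-)_--\frac1{c_i^+}\sum_{j\ne i}(M_{ij})_+ .
\end{align*}
Conforti \cite[Thm.~3.1]{Con} proved that if $\kappa^\pm\ge0$, then MLSI holds with constant $\inf(\kappa^++\kappa^-)$. This extends the one-dimensional result of \cite{CDP}. In the hypothesis, every off-diagonal entry has to be paid for by a diagonal one.

\paragraph{Couplings and quadratic forms}
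Conforti's condition provides a contractive coupling that never increases distances. M\"unch \cite{Mu} and Caputo, M\"unch and Salez \cite{CMS} showed that such couplings yield MLSI on any finite state space. For the Poincar\'e inequality, bounds on quadratic forms are enough \cite{BCDP,Jo,CCCYZ}. In particular, Chen and Liu \cite[Thm.~1.14]{CL} proved on the cube that
\begin{equation}\label{quad}
M\succeq a^+\diag(c_i^+),\qquad N\succeq a^-\diag(c_i^-)
\end{equation}
imply a spectral gap of at least $a^++a^-$. For the entropy, Bochner's formula produces bilinear terms such as $\sum N_{ij}\nabla_i^- f\,\nabla_j^-\log f$, which \eqref{quad} does not control; see \cite[Sec.~9]{Jo}. Chen and Wang \cite{CW} obtained MLSI from $M\succeq0$ when the death rates are linear, $c_i^-=\eta_i$. Our contributions are the following.

\begin{itemize}
\item Theorem \ref{thm:one} gives MLSI for general death rates when $M$ contains an arbitrary positive semidefinite part. For linear death rates, and more generally for submodular $V^-$, its hypothesis is strictly weaker than Conforti's.
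\item Theorem \ref{thm:two} allows both potentials to be strongly repulsive. It assumes that $w$ is stable and that $\rho$ is proportional to the occupation law of independent particles. The constant is sharp and does not depend on $w$ or on $d$.
\item Theorem \ref{thm:three} assumes only \eqref{quad} with $a^++a^->0$. It upgrades the Poincar\'e inequality to a logarithmic Sobolev inequality on boxes. The loss does not depend on $d$ and is asymptotically optimal.
\end{itemize}

The statement one would most like to have is that \eqref{quad} with $a^\pm\ge0$ alone gives MLSI with a constant of order $a^++a^-$. We neither prove nor disprove it. Theorems \ref{thm:one} and \ref{thm:two} reach this conclusion under additional structure, and Theorem \ref{thm:three} reaches it up to a logarithm. Unlike \cite{Con}, we treat only the Boltzmann entropy. Beckner inequalities follow up to a universal factor by \cite{APS}.

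\paragraph{Organization}
Section \ref{sec:setup} fixes notation and records a Bochner identity. Sections \ref{sec:one}, \ref{sec:two} and \ref{sec:three} contain the three criteria. Two elementary lemmas are proved in the appendix.

\section{Preliminaries}\label{sec:setup}

\subsection{Setup and main assumptions}
We assume throughout that
\begin{itemize}
\item[\textbf{(H0)}] $Z=\sum_\eta w(\eta)\rho(\eta)<\infty$.
\end{itemize}
The edge $(\eta,i)$ joins $\eta$ to $\eta+e_i$. Its conductance is
\[
q(\eta,i)=\inv(\eta)c_i^+(\eta)=\inv(\eta+e_i)c_i^-(\eta+e_i)=w(\eta+e_i)\rho(\eta)/Z,
\]
and $\cE(f,g)=\sum_{\eta,i}q\,\nabla_i^+f\,\nabla_i^+g$. Following Wu \cite{Wu}, we use the function
\[
\Psi(a,b)=a\log\frac ab-a+b\ge0,\qquad\text{for which}\quad \Psi(a,b)+\Psi(b,a)=(a-b)\log\frac ab .
\]
We have $\Ent_\inv f=\sum\inv\,\Psi(f,\inv(f))$. Suppose that weights increase pointwise to $w\rho$, and let $\inv_n$ be their normalizations. Then Fatou's lemma gives
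\begin{equation}\label{fatou}
\Ent_\inv f\le\liminf_n \Ent_{\inv_n}f .
\end{equation}

The \emph{walk on a box} $\Lambda=\prod_i\{0,\dots,n_i\}$ is obtained by replacing $w$ with $w\mathbf 1_\Lambda$. This deletes the rows and columns of $M$ that point out of $\Lambda$, adds nonnegative numbers to the rest of its diagonal, and leaves $N$ unchanged. Lower bounds on $M$ and $N$ therefore pass to boxes.

\subsection{A Bochner identity}
The next lemma is the computation of \cite{BCDP,CDP,CL}, written for arbitrary functions on edges. Put $\sigma(\eta,i,j)=w(\eta+e_i+e_j)\rho(\eta)/Z$. In all sums, edges that leave the box have coefficient zero.

\begin{lemma}\label{lem:bochner}
Let $J,A,B$ be functions on the edges of a box, and let
\[
G(\eta)=\sum_j\big[c_j^-(\eta)A(\eta-e_j,j)-c_j^+(\eta)B(\eta,j)\big].
\]
Then $\sum_{\eta,i}q\,J\,\nabla_i^+G=T_M+T_N+T_\sigma$, where
\begin{align*}
T_M&=\sum_{\eta,i,j}\inv(\eta)M_{ij}(\eta)J(\eta,i)B(\eta,j),\\
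T_N&=\sum_{\eta,i,j}\inv(\eta)N_{ij}(\eta)J(\eta-e_i,i)A(\eta-e_j,j),\\
T_\sigma&=\sum_{\eta,i,j}\sigma(\eta,i,j)\big[J(\eta+e_j,i)\nabla_i^+A(\eta,j)-J(\eta,i)\nabla_i^+B(\eta,j)\big].
\end{align*}
\end{lemma}

\begin{proof}
In the birth terms, substitute
\[
q(\eta,i)c_j^+(\eta+e_i)=\sigma(\eta,i,j),\qquad q(\eta,i)c_j^+(\eta)=\inv(\eta)M_{ij}(\eta)+\sigma(\eta,i,j).
\]
This gives $T_M$ and the second half of $T_\sigma$. In the death terms, substitute
\[
q(\eta,i)c_j^-(\eta)=\sigma(\eta-e_j,i,j),\qquad q(\eta,i)c_j^-(\eta+e_i)=(\inv N_{ij})(\eta+e_i)+\sigma(\eta-e_j,i,j).
\]
After shifting $\eta$, this gives $T_N$ and the first half of $T_\sigma$.
\end{proof}

\section{A quadratic-form condition on the birth rates}\label{sec:one}

\subsection{A sufficient condition}
Let $r(\eta,i)=\sum_{j\ne i}(\nabla_i^+c_j^-(\eta))_+$. It vanishes exactly when $V^-$ is submodular, that is, when $\nabla_i^+\nabla_j^+V^-\le0$ for $i\ne j$.

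\begin{itemize}
\item[\textbf{(H1)}] There are numbers $k^\pm(\eta,i)\ge0$ and symmetric matrices $P(\eta)$ with nonnegative entries such that, at every $\eta$ and for every $i$,
\begin{gather}
M-P\succeq\diag\big(c_i^+\,[k^+(\eta,i)+4r(\eta,i)]\big),\label{H1a}\\
\nabla_i^+c_i^--\sum_{j\ne i}(\nabla_i^+c_j^-)_--\frac1{c_i^+}\sum_jP_{ij}\ge k^-(\eta,i).\label{H1b}
\end{gather}
\end{itemize}

\begin{theorem}\label{thm:one}
Assume \textbf{(H0)} and \textbf{(H1)}.
\begin{itemize}
\item[(i)] MLSI holds with $\kappa=\inf\big(k^-+\frac12k^+\big)$.
\item[(ii)] If $P=0$ and $V^-$ is submodular, MLSI holds with $\kappa=\inf(k^-+k^+)$.
\end{itemize}
\end{theorem}

\paragraph{Comparison with existing literature}
Suppose that $\kappa^\pm\ge0$, and let $P$ be the positive off-diagonal part of $M$. By diagonal dominance, \eqref{H1a} and \eqref{H1b} hold with $k^-=\kappa^-$ and $k^+=\kappa^+-3r$. So for submodular $V^-$, which includes all the examples of \cite[Sec.~3.2]{Con}, Conforti's hypothesis implies \textbf{(H1)}. For this choice of $P$, our constant is at least half of his, and it equals his when $P=0$. When $r\neq0$, his theorem is not contained in ours, because of the factor $4$.

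The gain is that \eqref{H1a} is unaffected by adding to $M$ a positive semidefinite matrix of any size. The case $P=0$, $c_i^-=\eta_i$, $k^-=1$ is the MLSI of \cite{CW} for positive $w$, whose constant is optimal for Poisson measures.

The proof uses an extremal function, as in \cite{Ro,Mu,CMS}. We modify the Dirichlet form and test its Euler--Lagrange equation against a flux for which $T_M$ is a true quadratic form. For $s\in\{\frac12,1\}$ define
\[
A(x)=\begin{cases}x,&x\ge0,\\(1-s)x+s(1-e^{-x}),&x\le0,\end{cases}\qquad
B(x)=\begin{cases}e^x-1,&x\ge0,\\(1-s)(e^x-1)+sx,&x\le0,\end{cases}
\]
and $C(x)=e^{-x}B(x)$. These functions are $C^1$, increasing, and vanish at $0$. They satisfy
\begin{equation}\label{AB}
B'(x)=e^xA'(x),\qquad A(x)/x\ge1,\qquad B(x)/x\ge s .
\end{equation}
The following lemma is proved in the appendix.

\begin{lemma}\label{lem:pairs}
Let $s=\frac12$ and $x_1,x_2\in\R$. Write $A_i=A(x_i)$, and similarly $B_i$ and $C_i$. Then
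\begin{align}
2B_1B_2&\ge-(A_1B_1+A_2B_2),\label{pairM}\\
C_1A_2+C_2A_1&\ge-4(C_1B_1+C_2B_2).\label{pairN}
\end{align}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:one}]
By \eqref{fatou} it is enough to work on a box. Take $s=\frac12$ in case (i) and $s=1$ in case (ii), and fix $0<\alpha<\kappa$.

\smallskip\noindent\underline{\emph{Step 1: the extremal function.}}
With $x=\log(a/b)$, define
\[
\Theta(a,b)=aA(x)-bB(x)=\begin{cases}\Psi(a,b),&a\ge b,\\(1-s)\Psi(a,b)+s\Psi(b,a),&a\le b.\end{cases}
\]
By \eqref{AB}, $\partial_a\Theta=A(x)$ and $\partial_b\Theta=-B(x)$. Moreover $\Theta(a,b)\le(a-b)\log(a/b)$. It therefore suffices to show that
\[
D(f)=\alpha\Ent_\inv f-\sum_{\eta,i}q(\eta,i)\,\Theta\big(f(\eta+e_i),f(\eta)\big)\le0
\]
for all $f>0$ with $\inv(f)=1$.

The function $\Theta$ tends to $+\infty$ when one argument tends to $0$ and the other to a positive limit. Hence $D\to-\infty$ at the boundary of the simplex, and $D$ has a positive maximizer $f$. Put $x(\eta,i)=\nabla_i^+\log f(\eta)$, and regard $A(x)$ and $B(x)$ as functions on edges. In the notation of Lemma \ref{lem:bochner}, the Euler--Lagrange equation is $G=\alpha\log f+\text{const}$. We apply that lemma with
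\[
J(\eta,i)=f(\eta)B(x(\eta,i))=f(\eta+e_i)C(x(\eta,i))
\]
and obtain
\begin{equation}\label{tested}
\alpha\sum q\,Jx=T_M+T_N+T_\sigma .
\end{equation}

\noindent\underline{\emph{Step 2: $T_\sigma\ge0$.}}
Fix $\eta,i,j$. Write $x_i=x(\eta,i)$, $x_j=x(\eta,j)$ and $y=\nabla_i^+\nabla_j^+\log f(\eta)$. By \eqref{AB}, the bracket in $T_\sigma$ equals
\[
f(\eta)e^{x_j}\int_0^yA'(x_j+t)\big[B(x_i+y)-e^tB(x_i)\big]\,dt .
\]
Suppose $y>0$. Since $B$ and $C$ increase, $B(x_i+y)$ is at least $B(x_i)$ and at least $e^yB(x_i)$. It is therefore at least $e^tB(x_i)$ for $0\le t\le y$. For $y<0$ these inequalities are reversed. In both cases the integral is nonnegative.

\smallskip\noindent\underline{\emph{Step 3: the matrix terms.}}
With $B_i=B(x(\eta,i))$ we have $T_M=\sum_\eta\inv f\sum_{ij}M_{ij}B_iB_j$. Apply \eqref{H1a} to $M-P$ and \eqref{pairM} to $P$. This gives
\[
T_M\ge\sum_{\eta,i}q\,J\Big[(k^++4r)B-\frac{1}{c_i^+}\sum_jP_{ij}\,A\Big].
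\]
Next, $T_N=\sum_\eta\inv f\sum_{ij}N_{ij}C_iA_j$, where now $C_i$ and $A_i$ are evaluated at $x(\eta-e_i,i)$. For the negative off-diagonal entries we use $C_iA_j+C_jA_i\le C_iA_i+C_jA_j$, which holds by monotonicity. For the positive ones we use \eqref{pairN}. This gives
\[
T_N\ge\sum_{\eta,i}q\,J\Big[\Big(\nabla_i^+c_i^--\sum_{j\ne i}(\nabla_i^+c_j^-)_-\Big)A-4rB\Big].
\]
In case (ii) we have $P=0$ and $r=0$, so Lemma \ref{lem:pairs} is not needed.

\smallskip\noindent\underline{\emph{Step 4: conclusion.}}
On each edge, $J$, $A$ and $B$ have the sign of $x$. From \eqref{tested}, \eqref{H1b} and \eqref{AB},
\[
\alpha\sum q\,Jx\ge\sum q\,J\,(k^+B+k^-A)\ge\kappa\sum q\,Jx .
\]
As $\alpha<\kappa$, this forces $x\equiv0$. Thus $f\equiv1$ and $\max D=0$. Let $\alpha\uparrow\kappa$.
\end{proof}

\subsection{An example}
Partition the coordinates into blocks. Let $H$ be a symmetric matrix with nonnegative entries such that $H_{ij}=\beta$ whenever $i$ and $j$ lie in the same block, including $i=j$. For $z_i,\lambda>0$ and $\theta\ge0$, take
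\[
V^+(\eta)=\tfrac12\eta\cdot H\eta-\sum_i\eta_i\log z_i,\qquad c_i^-(\eta)=\eta_i\Big(\lambda+\frac{\theta}{|\eta|}\Big),
\]
where $|\eta|=\sum_i\eta_i$ and $c_i^-(0)=0$. These death rates come from $1/\rho(\eta)=\eta!\prod_{k\le|\eta|}(\lambda+\theta/k)$. They satisfy $r=0$ and $\nabla_i^+\sum_jc_j^-\ge\lambda$.

We have $M_{ij}=c_i^+c_j^+(1-e^{-H_{ij}})$ and $c_j^+\le z_j$. The diagonal blocks of $M$ are positive semidefinite, and we let $P$ be the rest. Theorem \ref{thm:one} gives MLSI with
\[
\kappa=\lambda-\max_i\sum_{j\text{ outside the block of }i}z_j\big(1-e^{-H_{ij}}\big),
\]
provided this is positive. The interaction inside the blocks does not appear. In contrast, for $\beta>0$ and $z_j$ bounded below, the condition $\kappa^-(0,i)\ge0$ fails once the blocks are large.

\section{Two repulsive potentials}\label{sec:two}

\subsection{A sharp inequality}
A polynomial is \emph{stable} if it does not vanish when all its variables have positive imaginary part. For a finite set $E$, a map $\pi:E\to\{1,\dots,d\}$ and $S\subseteq E$, write $\pi(S)=\sum_{a\in S}e_{\pi(a)}$ and $x^S=\prod_{a\in S}x_a$.

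\begin{itemize}
\item[\textbf{(H2)}] For all such $E$ and $\pi$, the polynomial $\sum_{S\subseteq E}w(\pi(S))x^S$ is stable. Moreover
\[
\sum_\eta\rho(\eta)y^\eta=e^{\ell_0(y)}\prod_{k\ge1}\big(1+\ell_k(y)\big),
\]
where the $\ell_k$ are linear forms with nonnegative coefficients and $\sum_k\ell_k(1,\dots,1)<\infty$.
\end{itemize}
The second condition says that $\rho$ is proportional to the law of a Poisson vector plus independent particles, each of which chooses one site or is absent.

\begin{theorem}\label{thm:two}
Assume \textbf{(H0)} and \textbf{(H2)}. For all positive $f\in L^1(\inv)$,
\begin{equation}\label{wu}
\Ent_\inv f\le\sum_{\eta,i}\frac{q(\eta,i)}{c_i^-(e_i)}\,\Psi\big(f(\eta+e_i),f(\eta)\big).
\end{equation}
In particular, MLSI holds with $\kappa=\min_ic_i^-(e_i)$.
\end{theorem}

\paragraph{Comparison with existing literature}
For $w=z^\eta$ and $\rho=1/\eta!$, \eqref{wu} is Wu's inequality \cite{Wu}. It is then an equality for $f=y^\eta$, so the constant is sharp. MLSI for a single strongly Rayleigh measure is known \cite{HS}, and \cite{CW} covers Poisson $\rho$. For a pointwise product of two strongly repulsive weights, the closest result we know is the Poincar\'e inequality of \cite{CL}, which holds under the curvature condition \eqref{quad} and does not need stability.

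The proof is a discrete form of the transport proof of the logarithmic Sobolev inequality \cite{Co}, with a triangular map in the style of Knothe \cite{Kn}. We do not move points. Instead we shift the arguments of a generating polynomial, by amounts of either sign.

As in \cite{MSS}, a real point $z$ is \emph{above the roots} of $Q$ if $Q(z')>0$ for all $z'\ge z$. We use two standard facts about stable polynomials with nonnegative coefficients.
\begin{itemize}
\item Products, derivatives, identification of variables and specialization at real values preserve stability, unless the result is zero \cite{BBL}.
\item The set of points above the roots is convex, and $\log Q$ is concave on it. Indeed, the homogenization of $Q$ is hyperbolic with respect to the positive orthant \cite[Thm.~4.5]{BBL}. If $z$ is above the roots, then the ray $(z+\tau\mathbf 1,1)$, $\tau\ge0$, joins $(z,1)$ to that orthant without meeting a zero. So $(z,1)$ lies in the hyperbolicity cone, which is convex and on which the polynomial is log-concave \cite{Ga}.
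\end{itemize}

\begin{lemma}\label{lem:roots}
Let $g_0,g_1$ be nonzero polynomials with nonnegative coefficients such that $g_0(z)+xg_1(z)$ is stable.
\begin{itemize}
\item[(a)] A point above the roots of $g_0$ is above the roots of $g_1$.
\item[(b)] If $z$ is above the roots of $g_1$ and $g_0(z)+tg_1(z)>0$, then $(z,t)$ is above the roots of $g_0+xg_1$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $z'$ be real and let $v$ have positive entries. By stability, $\varphi(\tau)=(g_0/g_1)(z'+\tau v)$ has nonnegative imaginary part on the upper half plane. So $\varphi$ is nondecreasing on every real interval free of poles.

For (a), let $z'$ be above the roots of $g_0$. We have $g_1(z'+\tau v)>0$ for large $\tau$. If this polynomial in $\tau$ had a largest root $\tau_0\ge0$, then $\varphi\to+\infty$ as $\tau\downarrow\tau_0$, contradicting monotonicity. Hence $g_1(z')>0$.

For (b), monotonicity and continuity give $(g_0/g_1)(z')\ge(g_0/g_1)(z)>-t$ for all $z'\ge z$.
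\end{proof}

Let $E=\{1,\dots,n\}$ be partitioned into blocks, and let $0<\varepsilon<1$. Let $L$ be the block diagonal matrix with entries $1$ on the diagonal and $1-\varepsilon$ elsewhere in each block. Write $L_S$ for its principal submatrices and put $\varrho(S)=\det L_S>0$. The next lemma is proved in the appendix.

\begin{lemma}\label{lem:det}
If $L_S+\diag(y)$ is positive definite, then $y_a>-1$ for all $a\in S$, and
\[
\log\frac{\det(L_S+\diag y)}{\varrho(S)}\le\sum_{a\in S}\frac{\varrho(S\setminus a)}{\varrho(S)}\log(1+y_a).
\]
\end{lemma}

\begin{prop}\label{prop:cube}
Let $u:2^E\to(0,\infty)$ be such that $U(x)=\sum_Su(S)x^S$ is stable, and let $\mu=u\varrho/Z$ be normalized. For all $f>0$,
\[
\Ent_\mu f\le\frac1Z\sum_{S}\sum_{a\notin S}u(S\cup a)\varrho(S)\,\Psi\big(f(S\cup a),f(S)\big).
\]
\end{prop}

\begin{proof}
We may assume that $\nu=f\mu$ is a probability measure. Write $[k]=\{1,\dots,k\}$, and for $S\subseteq[k]$ let $\nu_k(S)=\nu\{T:T\cap[k]=S\}$.

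\smallskip\noindent\underline{\emph{Step 1: a tree of stable polynomials.}}
The polynomial $\det(L+\diag y)=\sum_S\varrho(S)y^{E\setminus S}$ is stable. The operator $D_a=(\partial_{x_a}+\partial_{y_a})|_{x_a=y_a=0}$ preserves stability, because it identifies two variables, differentiates and specializes. For $S\subseteq[k]$ define
\[
Q_{k,S}=\prod_{a\in S}\partial_{x_a}\prod_{a\in[k]\setminus S}\partial_{y_a}\prod_{a>k}D_a\ \big[U(x)\det(L+\diag y)\big].
\]
This is a stable polynomial with positive coefficients. Its variables are $z_a=y_a$ for $a\in S$ and $z_a=x_a$ for $a\in[k]\setminus S$. Note that $Q_{0,\emptyset}=Z$.

\smallskip\noindent\underline{\emph{Step 2: the shifts.}}
We construct real numbers $t_a(S)$, depending only on $S\cap[a-1]$, with the following property. For every $k$ and $S\subseteq[k]$, the point $z$ given by
\[
z_a=t_a(S)\quad(a\in[k]\setminus S),\qquad z_a=-t_a(S)\quad(a\in S)
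\]
is above the roots of $Q_{k,S}$, and $Q_{k,S}(z)=Z\nu_k(S)$.

This holds for $k=0$. Suppose it holds for $(k,S)$. Omitting $D_{k+1}$ from the definition of $Q_{k,S}$ gives a stable polynomial
\[
h_0+h_1x_{k+1}+h_2y_{k+1}+h_3x_{k+1}y_{k+1},
\]
where the $h_j$ are polynomials in $z$ with positive coefficients. With $S'=S\cup\{k+1\}$,
\[
Q_{k,S}=h_1+h_2,\qquad Q_{k+1,S}=h_2+x_{k+1}h_3,\qquad Q_{k+1,S'}=h_1+y_{k+1}h_3 .
\]
Setting $x_{k+1}=y_{k+1}=\tau$ and differentiating shows that $h_1+h_2+2\tau h_3$ is stable. By Lemma \ref{lem:roots}(a), $z$ is above the roots of $h_3$. We can therefore define $t=t_{k+1}(S)$ by
\[
h_2(z)+th_3(z)=Z\nu_{k+1}(S).
\]
Subtracting this from $h_1(z)+h_2(z)=Z\nu_k(S)$ gives $h_1(z)-th_3(z)=Z\nu_{k+1}(S')$. Both values are positive, so Lemma \ref{lem:roots}(b) completes the induction.

\smallskip\noindent\underline{\emph{Step 3: a pointwise bound.}}
For $k=n$ the polynomial factorizes:
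\[
Q_{n,S}(z)=U_S\big((z_a)_{a\notin S}\big)\det\big(L_S+\diag(z_a)_{a\in S}\big),\qquad U_S(x)=\sum_{T\subseteq E\setminus S}u(S\cup T)x^T .
\]
Neither factor vanishes on $\{z'\ge z\}$, and both are positive far out. So our point is above the roots of each factor. In particular the matrix is positive definite.

By Step 2, $f(S)=Q_{n,S}(z)/(u(S)\varrho(S))$. We bound the concave function $\log U_S$ by its tangent plane at $0$, and the determinant by Lemma \ref{lem:det}. This gives $t_a(S)<1$ for $a\in S$, and
\[
\log f(S)\le\sum_{a\notin S}\frac{u(S\cup a)}{u(S)}\,t_a(S)+\sum_{a\in S}\frac{\varrho(S\setminus a)}{\varrho(S)}\log\big(1-t_a(S)\big).
\]

\noindent\underline{\emph{Step 4: conclusion.}}
Multiply by $\nu(S)$ and sum over $S$. Since $t_a(S\cup a)=t_a(S)$,
\[
\Ent_\mu f\le\frac1Z\sum_S\sum_{a\notin S}u(S\cup a)\varrho(S)\Big[f(S)\,t_a(S)+f(S\cup a)\log\big(1-t_a(S)\big)\Big].
\]
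The claim follows from $\sup_{t<1}[bt+a\log(1-t)]=\Psi(a,b)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
The coefficients of $(1+\ell_0/n)^n\prod_{k\le n}(1+\ell_k)$ increase to those of the generating function of $\rho$. Also $1/c_i^-(e_i)=\rho(e_i)$. By \eqref{fatou}, it suffices to prove \eqref{wu}, with $\rho(e_i)$ in place of $1/c_i^-(e_i)$, when the generating function is a finite product $\prod_k(1+\sum_i\ell_{ki}y_i)$.

Let $E$ be the set of pairs $(k,i)$ with $\ell_{ki}>0$, with one block for each $k$. Put $\pi(k,i)=i$ and $u(S)=w(\pi(S))\prod_{a\in S}\ell_a$. By \textbf{(H2)}, Proposition \ref{prop:cube} applies. Use it for $f\circ\pi$ and let $\varepsilon\to0$. Then $\varrho$ tends to the indicator $\varrho_0$ of the sets that meet each block at most once, and
\[
\sum_{S:\,\pi(S)=\eta}\varrho_0(S)\prod_{a\in S}\ell_a=\rho(\eta).
\]
So the left side tends to $\Ent_\inv f$. On the right side, dropping the restriction $a\notin S$ gives the upper bound
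\[
\frac1Z\sum_{\eta,i}\Big(\sum_k\ell_{ki}\Big)w(\eta+e_i)\rho(\eta)\,\Psi\big(f(\eta+e_i),f(\eta)\big).
\]
Finally, $\sum_k\ell_{ki}=\rho(e_i)$.
\end{proof}

\subsection{Examples}
Let the coordinates be the edges of a finite simple bipartite graph. For a vertex $v$, let $\eta(v)$ be the sum of $\eta$ over the edges at $v$. Given $\beta,\beta'\ge0$ and activities $z_i>0$, set $h_\beta(k)=e^{-\beta k(k-1)}$ and
\[
w(\eta)=z^\eta\prod_{v\text{ left}}h_\beta(\eta(v)),\qquad \rho(\eta)=\frac1{\eta!}\prod_{v\text{ right}}h_{\beta'}(\eta(v)).
\]

\begin{cor}\label{cor:bip}
This walk satisfies \eqref{wu}, and MLSI with $\kappa=1$, for every graph and all $\beta,\beta',z$.
\end{cor}

\begin{proof}
By the theorems of Laguerre and P\'olya--Schur (see \cite{CC}), the polynomials $\sum_k\binom nkh_\beta(k)t^k$ are real-rooted, and $\sum_kh_\beta(k)t^k/k!=e^{at}\prod_k(1+a_kt)$ with $a,a_k\ge0$ summable. The second fact gives the condition on $\rho$ in \textbf{(H2)}. By the Grace--Walsh--Szeg\H{o} theorem, a symmetric multi-affine polynomial whose diagonal restriction is real-rooted is stable. This gives the condition on $w$, since the polynomial in \textbf{(H2)} factorizes over the left vertices. Finally, $c_i^-(e_i)=1$.
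\end{proof}

If $\beta'>0$ and some right vertex has degree at least two, then $r$ is unbounded while $c_i^+\le z_i$. So neither Conforti's condition nor \textbf{(H1)} holds.

Letting $\beta,\beta'\to\infty$ gives an inequality for the monomer--dimer law $\inv(\mathsf m)\propto z^{\mathsf m}$ on matchings. Besides matchings, the only configurations that survive in \eqref{wu} are of the form $\mathsf m+i+j$, where the edges $i\neq j$ share their right endpoint and $\mathsf m+i$, $\mathsf m+j$ are matchings. Giving $f$ the value $\sqrt{f(\mathsf m+i)f(\mathsf m+j)}$ there, we obtain
\[
\Ent_\inv f\le\sum_{\mathsf m}\sum_{i\in \mathsf m}\inv(\mathsf m)\Psi\big(f(\mathsf m),f(\mathsf m-i)\big)
+\sum_{\mathsf m,\{i,j\}}\inv(\mathsf m)z_iz_j\Big(\sqrt{f(\mathsf m+i)}-\sqrt{f(\mathsf m+j)}\Big)^2,
\]
where the last sum runs over those configurations. This holds for all degrees and activities.

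\section{Quadratic-form conditions on both matrices}\label{sec:three}

Consider the walk on a box $\Lambda$. For each direction $i$, take the ratio between the largest and the smallest nonzero value among the rates $c_i^\pm$ on $\Lambda$. Let $K$ be the largest of these ratios.

\begin{theorem}\label{thm:three}
Assume that \eqref{quad} holds on $\Lambda$ for some $a^\pm\in\R$ with $\kappa=a^++a^->0$. Then for all $\varphi:\Lambda\to\R$,
\[
\kappa\,\Ent_\inv(\varphi^2)\le\big(2+\log (2K)\big)\,\cE(\varphi,\varphi).
\]
In particular, MLSI holds with constant $4\kappa/(2+\log(2K))$.
\end{theorem}

\begin{remark}
On $\{0,1\}$ with birth rate $\varepsilon$ and death rate $1$, we have $\kappa=1+\varepsilon$ and $K=1/\varepsilon$. The optimal logarithmic Sobolev constant is $(1-\varepsilon)/\log(1/\varepsilon)$ \cite{SC}. So the term $\log K$ is optimal, including its coefficient.

When $a^+<0$, a loss is unavoidable for MLSI too, as the following variant of M\"unch's example \cite{Mu} shows. On $\{0,1,2\}$ take $\rho=1/\eta!$ and $w=(1,\varepsilon,\varepsilon/2)$, so that \eqref{quad} holds with $a^+=-\frac12$ and $a^-=1$. With $l=\log(1/\varepsilon)$, the function $f=(1,1/(\varepsilon l),1/\varepsilon)$ has $\Ent_\inv f\sim l/4$ and $\cE(f,\log f)=O(\log l)$.
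\end{remark}

\paragraph{Comparison with existing literature}
For positive weights on the cube, the hypothesis is that of \cite[Thm.~1.14]{CL}, where hard constraints are also allowed and the conclusion is a Poincar\'e inequality. Logarithmic Sobolev inequalities with a logarithmic loss were obtained by Salez and Youssef \cite{SY} under a pointwise Bakry--\'Emery bound, and by Miao and Yin \cite{MY} under covariance bounds. In both cases the number of available moves enters the logarithm, whereas $K$ compares rates in a single direction. Our proof follows Rothaus \cite{Ro}. The additional observation is that $T_\sigma$ is a sum of Dirichlet forms of walks that satisfy the same hypothesis.

\begin{proof}[Proof of Theorem \ref{thm:three}]
For $\xi\in\Lambda$, the weights $w(\cdot+\xi)$ and $\rho$ define a walk on a smaller box. It satisfies \eqref{quad} with the same $a^\pm$, and its ratio is at most $K$. Let $\alpha$ be the least logarithmic Sobolev constant among those of these walks that have at least two states. It suffices to bound $\alpha$ from below. Replacing the original walk by one that attains the minimum, we may assume that it is attained at $\xi=0$.

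Lemma \ref{lem:bochner} with $J=A=B=\psi_i:=\nabla_i^+\varphi$ gives, for every $\varphi$,
\begin{equation}\label{lin}
\cE(\varphi,-\cL\varphi)\ge\kappa\,\cE(\varphi,\varphi)+\sum_i\sum_{\eta,j}\sigma(\eta,i,j)\big(\nabla_j^+\psi_i\big)^2 .
\end{equation}
In particular the spectral gap is at least $\kappa$. By \cite[Thm.~2.2.3]{SC}, either $\alpha$ equals half the spectral gap, or there is a nonconstant $\varphi>0$ with
\[
\inv(\varphi^2)=1,\qquad -\cL\varphi=\alpha\varphi\log\varphi^2 .
\]
In the first case we are done, so consider the second.

Put $F_i(\eta)=\frac12\big(\varphi^2(\eta)+\varphi^2(\eta+e_i)\big)$. The derivative of $t\log t^2$ is $2+\log t^2$. Averaging it between $\varphi(\eta)$ and $\varphi(\eta+e_i)$ and using Jensen's inequality, we get
\begin{equation}\label{upper}
\cE(\varphi,-\cL\varphi)\le\alpha\sum_{\eta,i}q\,\psi_i^2\,(2+\log F_i).
\end{equation}

Fix a direction $i$ in which the box is not flat. The measure $q(\cdot,i)$ and the conductances $\sigma(\cdot,i,j)$ are, up to a common factor, those of the walk with $\xi=e_i$. Apply its logarithmic Sobolev inequality to $\psi_i$; this is trivial if it has one state. The variational formula for the entropy then gives
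\[
\sum_{\eta,j}\sigma\,(\nabla_j^+\psi_i)^2\ge\alpha\sum_\eta q\,\psi_i^2\,\big(\log F_i-\log\bar F_i\big),\qquad \bar F_i=\frac{\sum_\eta qF_i}{\sum_\eta q}.
\]
At every point at least one of $c_i^+,c_i^-$ is nonzero, so
\[
\bar F_i=\frac{\inv\big(\varphi^2(c_i^++c_i^-)\big)}{\inv(c_i^++c_i^-)}\le2K .
\]
Insert these bounds in \eqref{lin} and compare with \eqref{upper}. The terms with $\log F_i$ cancel, leaving $\kappa\le\alpha(2+\log(2K))$. The statement on MLSI follows from $\cE(f,\log f)\ge4\cE(\sqrt f,\sqrt f)$.
\end{proof}

\section{Appendix}

\paragraph{Proof of Lemma \ref{lem:pairs}}
Both inequalities are trivial if $x_1x_2\ge0$. Let $x_1=p>0$ and $x_2=-v<0$, and put $\gamma(t)=t+1-e^{-t}$. Then
\[
A_1=p,\quad B_1=e^p-1,\qquad A_2=-\tfrac12(v+e^v-1),\quad B_2=-\tfrac12\gamma(v).
\]
Inequality \eqref{pairM} reads
\[
(e^p-1)(\gamma(v)-p)\le\tfrac14\gamma(v)(v+e^v-1).
\]
The left side has derivative $e^p(\gamma(v)-\gamma(p))$ in $p$. It is therefore largest at $p=v$, where it equals $2(\cosh v-1)$. The right side equals $\frac14[v^2+2v\sinh v+2(\cosh v-1)]$. So we need $6(\cosh v-1)\le v^2+2v\sinh v$, which holds coefficient by coefficient.

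For \eqref{pairN}, note that $|A_2|\le|C_2|=\frac12e^v\gamma(v)$ and $C_1+A_1=\gamma(p)$. Hence it suffices to prove
\[
e^v\gamma(v)\big(\tfrac12\gamma(p)-\gamma(v)\big)\le16\sinh^2(p/2).
\]
This is clear if $\gamma(p)\le2\gamma(v)$. Otherwise $p>2v$, because $\gamma$ is increasing and concave with $\gamma(0)=0$. The left side is then at most $e^{p/2}\gamma(p)^2/16\le p^2e^{p/2}/4$. We conclude with $\sinh(p/2)=2\sinh(p/4)\cosh(p/4)\ge pe^{p/4}/4$. \qed

\paragraph{Proof of Lemma \ref{lem:det}}
The diagonal entries $v_a=1+y_a$ of a positive definite matrix are positive. Both sides of the inequality are additive over blocks, and singletons give equality. So let $S$ lie in one block and have size $j\ge2$. Put $\theta=1-\varepsilon$.

For two indices $a\ne b$, the Schur complement of the remaining rows and columns is
\[
\begin{pmatrix}v_a-\delta&\theta-\delta\\ \theta-\delta&v_b-\delta\end{pmatrix},
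\]
where $\delta\ge0$ does not depend on $v_a,v_b$. Replacing $v_a$ and $v_b$ by their geometric mean keeps its diagonal positive and does not decrease its determinant. So positive definiteness is preserved.

Repeat this with the largest and the smallest entry. All the entries converge to their geometric mean $g$. It follows that $g>\theta$ and
\[
\log\det(L_S+\diag y)\le(j-1)\log(g-\theta)+\log\big(g+(j-1)\theta\big).
\]
On $g>\theta$, the right side is concave in $\log g$, since its second derivative is
\[
(j-1)\theta g\,\big[(g+(j-1)\theta)^{-2}-(g-\theta)^{-2}\big]\le0 .
\]
At $g=1$ it equals $\log\varrho(S)$ and has slope $\operatorname{tr}L_S^{-1}=j\varrho(S\setminus a)/\varrho(S)$. The tangent line at $g=1$ gives the claim, because $j\log g=\sum_a\log(1+y_a)$. \qed

\begin{thebibliography}{99}
\bibitem{APS} R. Adamczak, B. Polaczyk, M. Strzelecki. Modified log-Sobolev inequalities, Beckner inequalities and moment estimates. \emph{J. Funct. Anal.} 282, 2022.
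\bibitem{BE} D. Bakry, M. \'Emery. Diffusions hypercontractives. \emph{S\'eminaire de Probabilit\'es XIX}, 1985.
\bibitem{BBL} J. Borcea, P. Br\"and\'en, T. Liggett. Negative dependence and the geometry of polynomials. \emph{J. Amer. Math. Soc.} 22, 2009.
\bibitem{BCDP} A.-S. Boudou, P. Caputo, P. Dai Pra, G. Posta. Spectral gap estimates for interacting particle systems via a Bochner-type identity. \emph{J. Funct. Anal.} 232, 2006.
\bibitem{CDP} P. Caputo, P. Dai Pra, G. Posta. Convex entropy decay via the Bochner--Bakry--Emery approach. arXiv:0712.2578.
\bibitem{CMS} P. Caputo, F. M\"unch, J. Salez. Entropy and curvature: beyond the Peres--Tetali conjecture. arXiv:2401.17148.
\bibitem{CCCYZ} X. Chen, Z. Chen, Z. Chen, Y. Yin, X. Zhang. Rapid mixing on random regular graphs beyond uniqueness. arXiv:2504.03406.
\bibitem{CL} X. Chen, K. Liu. An FPRAS for counting common bases of two matroids. arXiv:2610.06724.
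\bibitem{CW} Z. Chen, S. Wang. High-dimensional ultra-log-concave distributions. arXiv:2609.23994.
\bibitem{Con} G. Conforti. A probabilistic approach to convex $(\phi)$-entropy decay for Markov chains. arXiv:2004.10850.
\bibitem{Co} D. Cordero-Erausquin. Some applications of mass transport to Gaussian-type inequalities. \emph{Arch. Ration. Mech. Anal.} 161, 2002.
\bibitem{CC} T. Craven, G. Csordas. Composition theorems, multiplier sequences and complex zero decreasing sequences. In \emph{Value Distribution Theory and Related Topics}, Kluwer, 2004.
\bibitem{Ga} L. G{\aa}rding. An inequality for hyperbolic polynomials. \emph{J. Math. Mech.} 8, 1959.
\bibitem{HS} J. Hermon, J. Salez. Modified log-Sobolev inequalities for strong-Rayleigh measures. arXiv:1902.02775.
\bibitem{Jo} O. Johnson. A discrete log-Sobolev inequality under a Bakry--\'Emery type condition. arXiv:1507.06268.
\bibitem{Kn} H. Knothe. Contributions to the theory of convex bodies. \emph{Michigan Math. J.} 4, 1957.
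\bibitem{MSS} A. Marcus, D. Spielman, N. Srivastava. Interlacing families II. \emph{Ann. of Math.} 182, 2015.
\bibitem{MY} T. Miao, Y. Yin. Sampling matchings in near-linear time. arXiv:2609.21936.
\bibitem{Mu} F. M\"unch. Ollivier curvature, isoperimetry, concentration, and log-Sobolev inequality. Preprint, 2023.
\bibitem{Ro} O. Rothaus. Diffusion on compact Riemannian manifolds and logarithmic Sobolev inequalities. \emph{J. Funct. Anal.} 42, 1981.
\bibitem{SY} J. Salez, P. Youssef. Intrinsic regularity in the discrete log-Sobolev inequalities. Preprint, 2025.
\bibitem{SC} L. Saloff-Coste. Lectures on finite Markov chains. \emph{Lecture Notes in Math.} 1665, 1997.
\bibitem{Wu} L. Wu. A new modified logarithmic Sobolev inequality for Poisson point processes and several applications. \emph{Probab. Theory Related Fields} 118, 2000.
\end{thebibliography}

\end{document}
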